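# A Gluing Construction for Separating Structural Rules by Proof Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exponential lower bound is proved on the size of proofs with cut in every extension of classical linear logic by finitely many structural rules that does not derive both weakening and contraction. The hard formulas are provable without either rule and have linear-size proofs in LK. Weakening, contraction and cut are moreover shown to be independent: one set of these rules polynomially simulates another only if it contains it. This settles all the comparisons left open by Akbar Tabatabai and Jalali.

## 1 Introduction

Proving lower bounds for the classical sequent calculus LK with cut is a central problem of proof complexity [5], and much work has gone into calculi that come close to it. Exponential bounds were obtained for modal and intuitionistic logics by Hrubeš [10, 11] and extended by Jeřábek [14]. Jalali [13] transferred them to single-conclusion substructural calculi, and Akbar Tabatabai [1] found exponential gaps between intuitionistic linear systems. For classical calculi, Akbar Tabatabai and Jalali [2] compared the eight systems obtained by adding a set $X\subseteq\{w,c,\mathit{cut}\}$ of rules (weakening, contraction, cut) to cut-free linear logic. They compare them on theorems of the full Lambek calculus with exchange $\mathrm{FL_e}$, which all eight systems prove.¹ There are 37 pairs $(X,Y)$ with $X\not\subseteq Y$. They show for 18 of them that $X$ gives an exponential speed-up over $Y$, and they leave the other 19 open. The open pairs include all those in which $Y$ contains both contraction and cut.

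In this paper we treat all structural rules at once, by a semantic method. An example shows the difficulty. Let $H$ be a hard theorem of $\mathrm{FL_e}$. With weakening, $H\vee(x\to1)$ has a trivial proof (adding such a disjunct is an old way of obtaining speed-ups [6]). Without weakening the second disjunct is unprovable, so one expects every proof to be essentially a proof of $H$. But contraction destroys the disjunction property: it yields $p\vee\neg p$. We therefore build a model instead. We take a power of the three-element chain $\bot<1<\top$, whose coordinates we call *leaves*, and add one more coordinate, the *root*. The resulting algebra still satisfies contraction. The root value of a formula depends on the leaves only through a few bits, such as "this formula is true at every leaf". We then replace these bits by approximations that a monotone circuit can compute. No single inference can detect the change, so a short proof yields a small monotone circuit for a problem that has none.

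We carry out this construction over an arbitrary non-Boolean algebra and show that it preserves every structural rule, with no analyticity assumption. The main result (Theorem 3) gives an exponential lower bound for every finite structural extension of classical linear logic that falls short of LK. It also shows that every underivable rule of the usual form gives an exponential speed-up, and it settles the 19 open pairs (Corollary 3). The hard formulas and the use of Horn closure come from [10, 11, 13, 14]. The algebra is a double gluing in the sense of Hyland and Schalk [12], and Horčík and Terui [9] used a related construction to prove the disjunction property. What is new is the choice of gluing data, the preservation theorem, and their use in a lower bound.

¹ Some restriction of this kind is needed. With contraction alone, provability is not primitive recursive [17], so some theorems have huge proofs for reasons of decision complexity.

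## 2 Notations

We follow [2]. Formulas are built from variables and the constants $1,0,\top,\bot$ by the connectives $\otimes,\to,\wedge,\vee,!$. The constants $1,0$ are multiplicative and $\top,\bot$ are additive. We write $\neg\varphi$ for $\varphi\to0$ and $\Box\varphi$ for $\varphi\wedge1$. A *positive tautology* is a formula built from variables and $1$ by $\otimes,\to,\wedge,\vee$ that is classically valid when $\otimes$ is read as conjunction.

Sequents are pairs of finite multisets of formulas. We use four calculi, all with cut.

- $\mathrm{CFL_e}$ has the identity axiom and the usual rules for $1,0,\otimes,\to,\wedge,\vee$.
- $\mathrm{FL_e}$ is its single-conclusion version.
- MALL adds to $\mathrm{CFL_e}$ the axioms for $\top$ and $\bot$.
- LL adds to MALL dereliction, weakening and contraction of antecedent formulas $!\varphi$, and promotion, which infers $!\Gamma\Rightarrow{!\varphi}$ from $!\Gamma\Rightarrow\varphi$.

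The cut-free version of $G$ is written $G^-$. The symbols $w$ and $c$ stand for weakening and contraction on both sides, so that LK is $\mathrm{CFL_e}+\{w,c\}$. Proofs are dag-like, and their size is their number of symbols. A calculus $G$ *simulates $G'$ over* $\mathrm{FL_e}$ if every $\mathrm{FL_e}$-provable sequent with a $G'$-proof of size $s$ has a $G$-proof of size $s^{O(1)}$.

**Definition 1 (Structural Rule).** A *structural rule* is a rule schema with finitely many premises whose sequents consist of metavariables only. A metavariable stands for a formula or for a multiset of formulas. Each multiset metavariable occurs only in antecedents or only in succedents.

Metavariables may be repeated and may be absent from the conclusion. Weakening, contraction, mix and cut are all structural rules.

**Definition 2 (Contextual Rule).** Let $t_0,\dots,t_l$, with $l\ge1$, be multisets of formula metavariables, all of which occur in $t_0$. The structural rule
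$$\frac{\Gamma,t_1\Rightarrow\Delta\quad\cdots\quad\Gamma,t_l\Rightarrow\Delta}{\Gamma,t_0\Rightarrow\Delta}\ (r)$$
is *contextual*. Its *axiom* is $B_r=\bigotimes t_0\to(\bigotimes t_1\vee\dots\vee\bigotimes t_l)$, where an empty product is $1$.

**Example 1.** Left weakening, left contraction and mingle are contextual. Their axioms are $x\to1$, $x\to x\otimes x$ and $x\otimes y\to x\vee y$. Over MALL, the right-hand versions of weakening and contraction follow from the left-hand ones by negation.

The following correspondence is standard (see [4]).

**Proposition 1.** *Let $r$ be contextual. Then $B_r$ is a positive tautology with a proof in $\mathrm{FL_e^-}+r$. The rule $r$ is derivable in $\mathrm{MALL}+Y$ iff $B_r$ is provable there, and in that case $r$ can be eliminated at polynomial cost.*

*Proof.* The formula $B_r$ is a tautology because every variable of $t_1$ occurs in $t_0$. Let $\psi$ be its consequent. Each $t_j\Rightarrow\psi$ with $j\geq1$ is provable in $\mathrm{FL_e^-}$, so $r$ gives $t_0\Rightarrow\psi$, and hence $B_r$. Conversely, the premises of $r$ give $\Gamma,\psi\Rightarrow\Delta$, and an instance of a fixed proof of $B_r$ gives $t_0\Rightarrow\psi$. A cut yields the conclusion of $r$, using boundedly many sequents in all. ∎

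## 3 An Algebraic Representation of Proofs

**Definition 3 (Algebra).** An *algebra* is a bounded lattice $A$ with a commutative monoid structure $(\cdot,1)$, an element $0$ and operations $\to$ and $!$ such that:

- $ab\le c$ iff $a\le b\to c$;
- $\neg\neg a=a$, where $\neg a=a\to0$;
- $!a\le a\wedge1$ and $!a\le{!a}\cdot{!a}$;
- for all $m\ge0$, if $!a_1\cdots{!a_m}\le b$ then $!a_1\cdots{!a_m}\le{!b}$.

The operation $!$ is *trivial* if $!a=1$ for $a\ge1$ and $!a=\bot$ otherwise. The algebra is *classical* if $a\le1$ and $a\le aa$ for all $a$.

In every algebra, products distribute over joins, $a\bot=\bot$ and $\top\top=\top$. Negation reverses the order, and $a\le\neg b$ iff $ab\le0$. The trivial $!$ always satisfies the last two conditions of Definition 3. A classical algebra is Boolean, with product equal to meet.

A formula is *true* under a valuation if its value is at least $1$. A sequent $a_1,\dots,a_m\Rightarrow b_1,\dots,b_l$ of elements *holds* if $a_1\cdots a_m\cdot\neg b_1\cdots\neg b_l\le0$. The calculus LL is sound for this semantics [7, 8]. A structural rule is *valid* in $A$ if it preserves holding whenever its metavariables are replaced by elements. This covers multiset instances as well, since a multiset on a fixed side of a sequent acts as a single element.

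**Example 2.** The Łukasiewicz chain $L_3=\{0,\frac12,1\}$, with $ab=\max(0,a+b-1)$, validates $w$ and refutes $x\to x\otimes x$. The Sugihara chain $S_3=\{\bot<1<\top\}$, with $0=1$, validates $c$ and refutes $x\to1$.

**Proposition 2.** *Let $Y$ be a set of structural rules and $B$ a positive tautology that is unprovable in $\mathrm{MALL}+Y$. There is a non-classical algebra with trivial $!$ that validates $Y$ and in which $B$ is not true under some valuation.*

*Proof.* Take the Lindenbaum algebra of $\mathrm{MALL}+Y$ and add the trivial $!$. A sequent of equivalence classes holds iff it is provable. Hence $Y$ is valid, and $B$ is not true under the canonical valuation. The algebra is not classical because $B$ is a tautology. ∎

We now replace sequent proofs by derivations whose steps have bounded shape. A *Hilbert rule* is a schema $\psi_1,\dots,\psi_l/\psi_0$ of formulas, with $l\ge0$, used through its substitution instances.

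**Lemma 1.** *For every finite set $Y$ of structural rules there is a finite set $\mathcal H$ of Hilbert rules with the following properties. Each rule of $\mathcal H$ preserves truth in every algebra validating $Y$. Every proof of $\Rightarrow\Phi$ in $\mathrm{LL}+Y$ yields an $\mathcal H$-derivation of $\Phi$ of polynomially related size.*

*Proof.* Represent a sequent by any formula $\neg P$, where $P$ is a product of its antecedent formulas and of the negations of its succedent formulas. Any order and bracketing is allowed, as are extra factors $1$.

Put into $\mathcal H$ the axiom $x\to x$ and the associativity, commutativity and unit laws for $\otimes$, as implications in both directions. Add transitivity of $\to$ and the rule $x\to y,\ x'\to y'\,/\,x\otimes x'\to y\otimes y'$. If $\neg P$ and $\neg P'$ represent the same sequent, these rules give a polynomial-size derivation of $P'\to P$. By transitivity they derive $\neg P'$ from $\neg P$.

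Consider an axiom or rule of $\mathrm{LL}+Y$ other than promotion. Once each of its multiset metavariables is bracketed into a single factor, it becomes one Hilbert rule, which we add. For instance, the right rule for $\otimes$ becomes
$$\neg(u\otimes\neg x),\ \neg(v\otimes\neg y)\ /\ \neg((u\otimes v)\otimes\neg(x\otimes y)).$$
These rules preserve truth because LL is sound and $Y$ is valid.

For promotion, add $1\to{!1}$, $\ !x\to{!!x}$ and the two rules
$$x\to{!x},\ y\to{!y}\ /\ x\otimes y\to{!(x\otimes y)},\qquad x\to{!x},\ \neg(x\otimes\neg y)\ /\ \neg(x\otimes\neg{!y}).$$
They preserve truth by the last two conditions of Definition 3. The first three derive $P\to{!P}$ for any product $P$ of $!$-formulas, and the fourth then performs the promotion. Finally, add $\neg\neg x/x$ to obtain $\Phi$. ∎

## 4 A Gluing Construction for Algebras

In Sections 4–6, $A$ is a non-classical algebra with trivial $!$. We first show that $A$ resembles one of the two chains of Example 2.

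**Definition 4 (Gluing Pair).** A *gluing pair* consists of an element $e\in A$ with $e\top=e$ and $1\not\le e$, and an upward closed submonoid $F\subseteq A$ with $\bot\notin F$, such that one of the following holds.

- **(N)** $\neg e\le e$ and $F=\{a\mid a\ge1\}$.
- **(R)** $e=\bot$, $\ 0\in F$, and for every $a$ at least one of $a,\neg a$ is in $F$.

**Lemma 2.** *$A$ has a gluing pair.*

*Proof.* Since $A$ is non-classical, it has more than one element, so $1\ne\bot$.

Suppose first that $aa=\bot$ for some $a\ne\bot$. Let $j=a\top$ and $e=\neg j$. Then $jj=\bot\le0$, so $\neg e=j\le e$. Since $e\top j=ej\le0$, we have $e\top\le e$, and hence $e\top=e$. If $1\le e$, then $a\top\le0$, so $a\le\neg\top=\bot$, which is false. Thus (N) holds with $F=\{a\mid a\ge1\}$.

Suppose now that $aa=\bot$ implies $a=\bot$. Then $a^n=\bot$ implies $a=\bot$ for all $n\ge1$.

We claim that $0\ne\bot$. Otherwise $1=\neg0=\top$. Moreover $(a\wedge\neg a)^2\le a\cdot\neg a\le\bot$, so $a\wedge\neg a=\bot$ and $a\vee\neg a=1$. This gives $a=a(a\vee\neg a)=aa$, so $A$ would be classical.

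The powers of $0$ therefore avoid $\bot$. By Zorn's lemma there is a maximal submonoid $F$ that contains $0$ and avoids $\bot$. It is upward closed, because its upward closure has the same properties. If $a\notin F$, maximality gives $a^ng=\bot$ for some $g\in F$ and $n\ge1$. Then $(ag)^n=\bot$, so $ag=\bot\le0$. Hence $g\le\neg a$ and $\neg a\in F$. Thus (R) holds with $e=\bot$. ∎

Fix a gluing pair $(e,F)$ and a finite, possibly empty, set $W$ of *leaves*. We work in the product algebra $A^W\times A$. An element $(c,v)$ has *leaf part* $c$ and *root part* $v$. Define
$$\gamma(c)=\begin{cases}\top&\text{if }c(\omega)\in F\text{ for all }\omega\in W,\\ e&\text{otherwise,}\end{cases}\qquad Q=\{(c,v)\mid v\le\gamma(c)\}.$$
Let $\iota(c,v)=(c,v\wedge\gamma(c))$, and let $q^*=\iota(\neg q)$ for $q\in Q$. For $p=(c,v)$ put $\langle p\rangle=\iota(p)^{**}$. Unfolding the definitions gives
$$\langle(c,v)\rangle=\big(c,\ \kappa(v;\gamma(c),\gamma(\neg c))\big),\qquad\text{where}\quad\kappa(v;\alpha,\beta)=\alpha\wedge\big((v\wedge\alpha)\vee\neg\beta\big).\tag{1}$$

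**Definition 5 (Glued Algebra).** $K(W)$ is the set of all $q\in Q$ with $q^{**}=q$. Each constant and each connective $\circ$ other than $!$ is interpreted by $\circ_K(\bar q)=\langle\circ(\bar q)\rangle$, where $\circ(\bar q)$ is computed in $A^W\times A$. For $q=(c,v)$ we set
$$q^\circ=\big(!c,\ !(v\wedge\gamma(!c))\big),\qquad !_Kq=\langle q^\circ\rangle.$$

**Example 3.** Let $W\ne\emptyset$. For $A=L_3$ and $e=\frac12$, the lattice $K(W)$ is $A^W$ with a new top and a new bottom. For $A=S_3$ and $F=\{1,\top\}$, it is $A^W$ with its unit replaced by a three-element chain.

**Proposition 3.** *$K(W)$ is an algebra. It contains every $\langle p\rangle$, and its negation is $q\mapsto q^*$. Moreover:*

1. *$1_K\le q$ iff $1\le q$ in $A^W\times A$;*
2. *the product of $q_1,\dots,q_m$ in $K(W)$ is below $0_K$ iff $q_1\cdots q_m\le0$ in $A^W\times A$.*

*Proof.* The map $\gamma$ is monotone. Hence $Q$ is closed under joins, and $\iota(p)$ is the greatest element of $Q$ below $p$. The set $Q$ contains $1,\bot,\top$.

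It is also closed under products. Let $(c,v),(c',v')\in Q$. If $\gamma(c)=\gamma(c')=\top$, then $\gamma(cc')=\top$. Otherwise $vv'\le e\top=e\le\gamma(cc')$.

So $Q$ is a bounded commutative residuated lattice, with meet $\iota(q\wedge q')$ and residual $\iota(q\to q')$. For $q,q'\in Q$ we have $q'\le q^*$ iff $qq'\le\iota(0)$. Thus $q^*$ is the residual of $q$ into $\iota(0)$.

We now use the standard double negation construction [7, 8]. In a bounded commutative residuated lattice with any element $d$, the map $q\mapsto(q\to d)\to d$ is a closure operator. Its fixed points include $d$ and $\top$ and are closed under meets and residuals. They form a bounded commutative residuated lattice with involutive negation $q\mapsto q\to d$, whose products, joins, unit and bottom are the closures of the original ones. For $Q$ and $d=\iota(0)$, these are exactly the operations of Definition 5. Items 1 and 2 follow because $q$ and $0_K=\iota(0)$ are closed.

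It remains to check $!_K$. Let $I$ consist of the elements of $Q$ whose coordinates all lie in $\{\bot,1\}$. It is a submonoid of idempotents below $1$. For $q=(c,v)$ we have $q^\circ\in I$ and $q^\circ\le q$. If $(c',v')\in I$ lies below $q$, then $c'\le{!c}$ and $v'\le v\wedge\gamma(!c)$, so $(c',v')\le q^\circ$. Hence $q^\circ$ is the greatest element of $I$ below $q$.

It follows that $!_Kq=(q^\circ)^{**}$ is idempotent in $K(W)$ and lies below both $q$ and $1_K$. Suppose that the product of $!_Kq_1,\dots,!_Kq_m$ is below $q$. Then $q_1^\circ\cdots q_m^\circ$ belongs to $I$ and lies below $q$, hence below $q^\circ$. Taking closures shows that the product is below $!_Kq$. ∎

## 5 Preservation

Call a tuple of elements of an algebra *orthogonal* if its product is at most $0$.

**Definition 6 (Probe).** A *probe* is a map $h:K(W)\to A$ that satisfies $h(q^*)=\neg h(q)$ and sends orthogonal tuples to orthogonal tuples.

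By Proposition 3, each projection $(c,v)\mapsto c(\omega)$ is a probe. The projection to the root need not be one, but it is always dominated by one.

**Lemma 3.** *There is a probe $h$ such that $h(c,v)\ge v$ for all $(c,v)\in K(W)$.*

*Proof. Case (N).* Let $h(c,v)=v$. It preserves orthogonality by Proposition 3. Let $(c,v)\in K(W)$. We have $\neg\gamma(\neg c)\le\neg e\le e\le\gamma(c)$, so (1) gives $v\ge\neg\gamma(\neg c)$. Thus $\neg v\le\gamma(\neg c)$, and $(c,v)^*=(\neg c,\neg v)$.

*Case (R).* Call $a\in A$ *neutral* if $a,\neg a\in F$, *high* if only $a$ is in $F$, and *low* if only $\neg a$ is in $F$. By (R) every element is of exactly one kind. Negation exchanges high and low elements.

Order $W$ linearly. If every $c(\omega)$ is neutral, put $h(c,v)=v$. Otherwise put $h(c,v)=\top$ if the first non-neutral $c(\omega)$ is high, and $h(c,v)=\bot$ if it is low. In the last case $\gamma(c)=e=\bot$, so $v=\bot$. Hence $h(c,v)\ge v$ in all cases.

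If every $c(\omega)$ is neutral, then $\gamma(\neg c)=\top$ and $(c,v)^*=(\neg c,\neg v)$. Otherwise, negating $c$ changes the kind of its first non-neutral coordinate. So $h$ commutes with negation.

Let $(c_1,v_1),\dots,(c_m,v_m)$ be orthogonal. If all the $c_i(\omega)$ are neutral, the images are $v_1,\dots,v_m$, which are orthogonal by Proposition 3. Otherwise let $\omega$ be the first leaf at which some $c_i(\omega)$ is not neutral.

We claim that some $c_i(\omega)$ is low. If not, all of them lie in $F$, and one of them, say $c_1(\omega)$, is high. By orthogonality $c_2(\omega)\cdots c_m(\omega)\le\neg c_1(\omega)$. The left side is in $F$, so $\neg c_1(\omega)\in F$, a contradiction.

For an index $i$ with $c_i(\omega)$ low, we have $h(c_i,v_i)=\bot$ by the choice of $\omega$. So the images are orthogonal. ∎

**Theorem 1 (Preservation).** *Every structural rule valid in $A$ is valid in $K(W)$.*

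*Proof.* Suppose that some assignment in $K(W)$ makes the premises of a structural rule hold and its conclusion fail. A sequent holds iff the tuple formed by its antecedent and its negated succedent is orthogonal. Let $(q_1,\dots,q_m)$ be the tuple of the conclusion.

By Proposition 3, $q_1\cdots q_m\le0$ fails at a leaf or at the root. In the first case let $h$ be the projection to that leaf. In the second let $h$ be the probe of Lemma 3. In both cases $h(q_1)\cdots h(q_m)\not\le0$.

Compose the assignment with $h$. Since $h$ is a probe and the rule contains no connectives, the premises hold in $A$. The conclusion fails, so the rule is not valid in $A$. ∎

## 6 Soundness

By (1), root parts are computed from other root parts and from values of $\gamma$. We now replace the values of $\gamma$ by approximations and show that derivations remain sound. Fix the following data:

- a finite set $\mathcal H$ of Hilbert rules that preserve truth in every $K(W)$;
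- a finite set $\Sigma$ of formulas, closed under subformulas;
- a finite set $\mathcal V$ of valuations in $A$ of the variables of $\Sigma$;
- an element $u_x\in A$ for each of these variables $x$.

Let $d$ be three times the largest number of subformulas occurring in a rule of $\mathcal H$. With each $\varphi\in\Sigma$ we associate three subsets of $\mathcal V$:
$$T_\varphi=\{\omega\mid\omega(\varphi)\ge1\},\qquad F_\varphi=\{\omega\mid\omega(\varphi)\in F\},\qquad F'_\varphi=\{\omega\mid\neg\omega(\varphi)\in F\}.$$
Let $\mathcal S$ be the family of all these sets, so that $|\mathcal S|\le3|\Sigma|$.

**Definition 7 (Closed Family).** A family $\mathcal P\subseteq\mathcal S$ is *closed* if it contains every $S\in\mathcal S$ that includes an intersection of at most $d$ members of $\mathcal P$. The empty intersection is $\mathcal V$.

Closed families play the role of Horn closure in [10, 11] and of the filter-like families of the fusion method [15, 16].

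**Definition 8 (Approximate Evaluation).** Let $\mathcal P$ be closed. Put $\alpha_\varphi=\top$ if $F_\varphi\in\mathcal P$, and $\alpha_\varphi=e$ otherwise. Define $\beta_\varphi$ in the same way from $F'_\varphi$. By recursion on $\varphi\in\Sigma$, let
$$\rho(\varphi)=\kappa(v_\varphi;\alpha_\varphi,\beta_\varphi),$$
where:

- $v_\varphi=u_x$ if $\varphi$ is a variable $x$;
- $v_\varphi=\circ(\rho(\varphi_1),\dots,\rho(\varphi_k))$ if $\varphi=\circ(\varphi_1,\dots,\varphi_k)$, for a constant or connective $\circ$ other than $!$;
- $v_\varphi={!(\rho(\psi)\wedge\alpha_\varphi)}$ if $\varphi={!\psi}$.

The formula $\varphi$ is *$\mathcal P$-true* if $T_\varphi\in\mathcal P$ and $\rho(\varphi)\ge1$.

**Theorem 2 (Soundness).** *Let $\mathcal P$ be closed, and consider an instance of a rule of $\mathcal H$ whose formulas lie in $\Sigma$. If its premises are $\mathcal P$-true, then so is its conclusion.*

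*Proof.* Let $\sigma$ be the substitution that gives the instance. Let $\Theta\subseteq\Sigma$ consist of the formulas $\psi\sigma$, where $\psi$ is a subformula of the rule. At most $d$ sets have the form $T_\varphi$, $F_\varphi$ or $F'_\varphi$ with $\varphi\in\Theta$. Let $W$ be the intersection of those that belong to $\mathcal P$. Since $\mathcal P$ is closed, each of these at most $d$ sets $S$ satisfies
$$S\in\mathcal P\iff W\subseteq S.\tag{2}$$

We work in $K(W)$. For $\varphi\in\Theta$ let $c_\varphi=(\omega(\varphi))_{\omega\in W}$ and $[\![\varphi]\!]=(c_\varphi,\rho(\varphi))$. By (2), $\gamma(c_\varphi)=\alpha_\varphi$ and $\gamma(\neg c_\varphi)=\beta_\varphi$. Hence (1) gives
$$[\![\varphi]\!]=\langle(c_\varphi,v_\varphi)\rangle\in K(W).$$
Comparing Definitions 5 and 8, we see that $[\![\cdot]\!]$ commutes with the main connective of $\varphi$ whenever the immediate subformulas of $\varphi$ are in $\Theta$. By induction, the valuation $x\mapsto[\![x\sigma]\!]$ gives each subformula $\psi$ of the rule the value $[\![\psi\sigma]\!]$.

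By (2) and Proposition 3, a formula $\varphi\in\Theta$ is $\mathcal P$-true iff $1_K\le[\![\varphi]\!]$. The claim follows because the rule preserves truth in $K(W)$. ∎

## 7 An Exponential Separation

Let $m=\lfloor\sqrt n\rfloor$, and let $E$ be the set of unordered pairs of distinct elements of $\{1,\dots,n\}$. A graph is a subset of $E$. We use the following theorem of Alon and Boppana [3], in the form used in [10].

> Every monotone Boolean circuit that accepts all graphs containing an $(m+1)$-clique and rejects all $m$-colourable graphs has size $2^{\Omega(n^{1/4})}$.

Take variables $p_{ij}$ and $p'_{ij}$ for $ij\in E$, and let $p'_{ii}$ abbreviate $1$. Take further variables $y_{ia}$ (vertex $i$ has colour $a$) and $z_{ai}$ (vertex $i$ is the $a$-th member of a clique). Define
$$\begin{aligned}
\mathit{Hyp}&=\bigotimes_{ij\in E}(\Box p_{ij}\vee\Box p'_{ij}),\\
\mathit{Col}&=\Big(\bigotimes_{i\le n}\ \bigvee_{a\le m}\Box y_{ia}\Big)\to\bigvee_{ij\in E}\ \bigvee_{a\le m}(y_{ia}\otimes y_{ja}\otimes p_{ij}),\\
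\mathit{Clq}&=\Big(\bigotimes_{a\le m+1}\ \bigvee_{i\le n}\Box z_{ai}\Big)\to\bigvee_{a<b\le m+1}\ \bigvee_{i,j\le n}(z_{ai}\otimes z_{bj}\otimes p'_{ij}).
\end{aligned}$$
For a fixed formula $B$ in other variables, let
$$Z=(\Box\mathit{Col}\vee\Box\mathit{Clq})\vee B,\qquad\Phi_n^B=\Box\mathit{Hyp}\to Z.$$
The formula $\Phi_n^B$ has $O(n^3)$ symbols.

**Proposition 4.** *Let $B$ be a positive tautology. Then $\Phi_n^B$ is provable in $\mathrm{FL_e^-}$. In any extension of $\mathrm{FL_e^-}$ that proves $B$, it has a proof with $O(1)$ sequents and of size $O(|\Phi_n^B|)$.*

*Proof.* The left rules for $\wedge$ and $1$ allow an antecedent formula $\Box\varphi$ to be discarded or replaced by $\varphi$. For the second claim, pass from $B$ to $Z$ and discard $\Box\mathit{Hyp}$.

For the first claim, decompose $\mathit{Hyp}$ by left rules. This leaves one sequent $\Gamma_G\Rightarrow Z$ for each graph $G$, where $\Gamma_G$ contains $\Box p_{ij}$ for $ij\in G$ and $\Box p'_{ij}$ for $ij\in E\setminus G$. Since $\Gamma_G\Rightarrow1$ is provable, it suffices to prove $\Gamma_G\Rightarrow\mathit{Col}$ or $\Gamma_G\Rightarrow\mathit{Clq}$.

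If $G$ is not $m$-colourable, decompose the antecedent of $\mathit{Col}$. Each branch describes a colouring, which has a monochromatic edge. Select the corresponding disjunct and discard the unused formulas.

Otherwise $G$ has no $(m+1)$-clique, and we decompose the antecedent of $\mathit{Clq}$. Each branch lists $m+1$ vertices, two of which are equal or non-adjacent. We conclude in the same way. ∎

**Theorem 3 (Lower Bound).** *Let $Y$ be a finite set of structural rules and $B$ a positive tautology that is unprovable in $\mathrm{MALL}+Y$. Then every proof of $\Phi_n^B$ in $\mathrm{LL}+Y$ has size $2^{\Omega(n^{1/4})}$.*

*Proof.* By Proposition 2 there are a non-classical algebra $A$ with trivial $!$ that validates $Y$, and a valuation $x\mapsto a_x$ that gives $B$ a value $b\not\ge1$. Fix a gluing pair $(e,F)$ by Lemma 2.

Let $\mathcal H$ consist of the rules of Lemma 1 together with
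$$x/\Box x,\qquad x/x\vee y,\qquad y/x\vee y,\qquad x,y/x\otimes y,\qquad x,\,x\to y/y.$$
By Proposition 3 and Theorem 1, these rules preserve truth in every $K(W)$. Translate the given proof into an $\mathcal H$-derivation of $\Phi_n^B$. Let $\Sigma$ be the set of subformulas of this derivation, and let $N=|\Sigma|$. It suffices to bound $N$ from below.

Let $\mathcal V$ consist of all valuations $\omega$ such that:

- the variables $p_{ij},p'_{ij},y_{ia},z_{ai}$ take values in $\{\bot,1\}$;
- each variable $x$ of $B$ takes the value $a_x$ in case (N), and the value $1$ in case (R);
- all other variables take the value $1$.

Put $u_x=a_x$ for the variables of $B$, and $u_x=1$ for all other variables.

For $G,G'\subseteq E$, let $\mathcal P(G,G')$ be the least closed family that contains $T_{p_{ij}}$ for $ij\in G$ and $T_{p'_{ij}}$ for $ij\in G'$. The members of $\mathcal S$ that contain a given $\omega$ form a closed family. Hence:

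$(\star)$ If $\omega(p_{ij})=1$ for all $ij\in G$ and $\omega(p'_{ij})=1$ for all $ij\in G'$, then $\omega$ belongs to every member of $\mathcal P(G,G')$.

**The circuit.** We accept a graph $G$ iff $F_{\Box\mathit{Col}}\in\mathcal P(G,E)$. The closure is reached after at most $3N$ rounds. In each round, the membership of each $S\in\mathcal S$ is a fixed disjunction of at most $(3N+1)^d$ conjunctions of at most $d$ earlier memberships. So acceptance is computed by a monotone circuit of size $O(N^{d+2})$, where $d$ depends only on $Y$.

**Colourable graphs are rejected.** Let $G$ be $m$-colourable. Choose $\omega\in\mathcal V$ in which $p$ describes $G$, all the $p'_{ij}$ are $1$, and $y$ describes a proper colouring. Then $\omega(\mathit{Col})=1\to\bot=\bot$, so $\omega\notin F_{\Box\mathit{Col}}$. By $(\star)$, $G$ is rejected.

**Graphs with a clique are accepted.** Let $G$ contain an $(m+1)$-clique, and let $\mathcal P=\mathcal P(G,E\setminus G)$. Since $\mathcal P\subseteq\mathcal P(G,E)$, it suffices to show that $F_{\Box\mathit{Col}}\in\mathcal P$. Suppose not.

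Choose $\omega\in\mathcal V$ in which $p$ describes $G$, $p'$ describes its complement, and $z$ lists the clique. Then $\omega(\mathit{Clq})=\bot$, so $F_{\Box\mathit{Clq}}\notin\mathcal P$ by $(\star)$. Since $\kappa(v;\alpha,\beta)\le\alpha$, we obtain
$$\rho(\Box\mathit{Col})\le e,\qquad\rho(\Box\mathit{Clq})\le e.\tag{3}$$

Let $ij\in G$. Then $T_{p_{ij}}\in\mathcal P$, and so its superset $F_{p_{ij}}$ is in $\mathcal P$. Thus $\rho(p_{ij})=1\vee\neg\beta_{p_{ij}}\ge1$, and $p_{ij}$ is $\mathcal P$-true. In the same way, $p'_{ij}$ is $\mathcal P$-true for $ij\in E\setminus G$.

We now apply Theorem 2. The first four added rules show that $\Box\mathit{Hyp}$ is $\mathcal P$-true. By induction along the derivation, $\Phi_n^B$ is $\mathcal P$-true. By the fifth added rule, so is $Z$. Hence $\rho(Z)\ge1$.

To reach a contradiction we use the following consequence of the definition of $\kappa$:
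$$\rho(\varphi\vee\psi)\le\rho(\varphi)\vee\rho(\psi)\vee\neg\beta_{\varphi\vee\psi}.\tag{4}$$

*Case (N).* Every valuation in $\mathcal V$ gives $B$ the value $b\notin F$. So $F_B$ is empty, and it is not in $\mathcal P$ by $(\star)$. Hence $\rho(B)\le e$. Also $\neg\beta_\varphi\le\neg e\le e$ for every $\varphi$. By (3) and (4), $\rho(Z)\le e$. This contradicts $1\not\le e$.

*Case (R).* Every valuation in $\mathcal V$ gives the value $1$ to each subformula $\varphi$ of $B$, because $B$ is positive. Since $1,0\in F$, we get $F_\varphi=F'_\varphi=\mathcal V\in\mathcal P$, so $\alpha_\varphi=\beta_\varphi=\top$. As $\kappa(v;\top,\top)=v$, it follows that $\rho(B)=b$.

The formulas $\Box\mathit{Col}\vee\Box\mathit{Clq}$ and $Z$ have value at most $1$ under every valuation in $\mathcal V$. Their negations therefore have value at least $0$, and lie in $F$. So $\beta=\top$ for both formulas. Since $e=\bot$, (3) and (4) give $\rho(Z)\le b$. This contradicts $b\not\ge1$.

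The circuit thus satisfies the hypothesis of the Alon–Boppana theorem, and $N^{d+2}\ge2^{\Omega(n^{1/4})}$. ∎

**Remark 1.** The proof bounds the number of distinct subformulas of an $\mathcal H$-derivation. The same bound therefore holds for the corresponding extended Frege systems, in which formulas may be abbreviated.

We draw three consequences. The first says that every structural extension that falls short of LK is exponentially slower than LK.

**Corollary 1.** *Let $Y$ be a finite set of structural rules. Either $\mathrm{MALL}+Y$ derives $w$ and $c$, and then it polynomially simulates LK, or the following holds for $B=(x\to1)\wedge(x\to x\otimes x)$. The formulas $\Phi_n^B$ are provable in $\mathrm{FL_e}$, have cut-free LK-proofs of linear size, and require proofs of size $2^{\Omega(n^{1/4})}$ in $\mathrm{LL}+Y$.*

*Proof.* If $B$ is provable in $\mathrm{MALL}+Y$, the first alternative holds by Proposition 1 and Example 1. Otherwise apply Proposition 4 and Theorem 3. ∎

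**Corollary 2.** *Let $X$ be a finite set of contextual rules and $Y$ a finite set of structural rules. Then $\mathrm{MALL}+Y$ simulates $\mathrm{MALL}+X$ over $\mathrm{FL_e}$ iff it derives every rule of $X$. If it does not, then $\mathrm{FL_e^-}+X$ has an exponential speed-up over $\mathrm{LL}+Y$ on theorems of $\mathrm{FL_e}$.*

*Proof.* Derivable contextual rules are eliminated by Proposition 1. If $r\in X$ is not derivable, then $B_r$ is unprovable in $\mathrm{MALL}+Y$, and we apply Proposition 4 and Theorem 3 to $\Phi_n^{B_r}$. ∎

**Corollary 3.** *Let $G\in\{\mathrm{CFL_e^-},\mathrm{MALL}^-,\mathrm{LL}^-\}$ and $X,Y\subseteq\{w,c,\mathit{cut}\}$. Then $G+Y$ simulates $G+X$ over $\mathrm{FL_e}$ iff $X\subseteq Y$. In every other case the gap is exponential.*

*Proof.* The case $X\subseteq Y$ is trivial.

If $w\in X\setminus Y$, take $B=x\to1$. It is unprovable in $\mathrm{MALL}+c$, as $S_3$ shows. The formulas $\Phi_n^B$ have linear-size proofs in $G+X$. They require exponential size in $\mathrm{LL}+c$, which contains $G+Y$.

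If $c\in X\setminus Y$, argue in the same way with $B=x\to x\otimes x$, the chain $L_3$ and the calculus $\mathrm{LL}+w$.

The remaining case, $\mathit{cut}\in X\setminus Y$, is due to Akbar Tabatabai and Jalali [2]. They give sequents that have polynomial-size $\mathrm{FL_e}$-proofs and require exponential size in $G+\{w,c\}$. ∎

## 8 Future Work

The formulas $\Phi_n^B$ have $O(n^3)$ symbols, so our bound is exponential in a root of their length. Every theorem of $\mathrm{FL_e}$ has a cut-free proof of size exponential in its length. The gaps are thus optimal up to a polynomial in the exponent, and we have not tried to optimise that polynomial.

Positivity of $B$ is used only in case (R), where it keeps the subformulas of $B$ at the unit on all leaves. Removing this hypothesis would extend Corollary 2 to arbitrary additional axioms. Commutativity is used throughout, so treating exchange as a fourth rule would require both a new gluing pair and new hard formulas. Finally, the method gives no bound for LK itself. A classical algebra has no gluing pair, and by Lemma 2 this is the only obstruction to the construction.

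## References

1. A. Akbar Tabatabai. Exponential gaps between intuitionistic linear extended Frege systems. arXiv:2609.00422, 2026.
2. A. Akbar Tabatabai and R. Jalali. Proof complexity of linear logics. arXiv:2601.22393, 2026.
3. N. Alon and R. B. Boppana. The monotone circuit complexity of Boolean functions. *Combinatorica*, 7(1):1–22, 1987.
4. A. Ciabattoni, N. Galatos, and K. Terui. From axioms to analytic rules in nonclassical logics. In *LICS*, 2008.
5. S. A. Cook and R. A. Reckhow. The relative efficiency of propositional proof systems. *J. Symb. Log.*, 44(1):36–50, 1979.
6. A. Ehrenfeucht and J. Mycielski. Abbreviating proofs by adding new axioms. *Bull. Amer. Math. Soc.*, 77:366–367, 1971.
7. N. Galatos, P. Jipsen, T. Kowalski, and H. Ono. *Residuated Lattices: An Algebraic Glimpse at Substructural Logics*. Elsevier, 2007.
8. J.-Y. Girard. Linear logic. *Theor. Comput. Sci.*, 50:1–102, 1987.
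9. R. Horčík and K. Terui. Disjunction property and complexity of substructural logics. *Theor. Comput. Sci.*, 412(31):3992–4006, 2011.
10. P. Hrubeš. A lower bound for intuitionistic logic. *Ann. Pure Appl. Log.*, 146(1):72–90, 2007.
11. P. Hrubeš. On lengths of proofs in non-classical logics. *Ann. Pure Appl. Log.*, 157(2–3):194–205, 2009.
12. M. Hyland and A. Schalk. Glueing and orthogonality for models of linear logic. *Theor. Comput. Sci.*, 294(1–2):183–231, 2003.
13. R. Jalali. Proof complexity of substructural logics. *Ann. Pure Appl. Log.*, 172(7):102972, 2021.
14. E. Jeřábek. Substitution Frege and extended Frege proof systems in non-classical logics. *Ann. Pure Appl. Log.*, 159(1–2):1–48, 2009.
15. M. Karchmer. On proving lower bounds for circuit size. In *Structure in Complexity Theory*, 1993.
16. A. A. Razborov. On the method of approximations. In *STOC*, 1989.
17. A. Urquhart. The complexity of decision procedures in relevance logic II. *J. Symb. Log.*, 64(4):1774–1802, 1999.
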